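# A short proof of topological mixing for Weyl chamber flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dang and Glorieux proved that a regular Weyl chamber flow associated with a Zariski dense semigroup is topologically mixing exactly when its direction lies in the interior of the limit cone. We give a short proof of the full theorem. It rests on one observation: rescaled powers of a loxodromic element converge to rank-one operators, and such limits can be multiplied. No Schottky semigroups or uniform contraction estimates are used. The same observation gives short proofs of the results of Benoist that the theorem depends on, including non-arithmeticity of the Jordan spectrum, so these are not assumed.

## 1. Introduction

### The theorem

Let $G$ be a connected semisimple real linear Lie group of non-compact type, with Iwasawa decomposition $G=KAN$ and $A=\exp\mathfrak a$. Let $\alpha_1,\dots,\alpha_r$ be the simple restricted roots and $\mathfrak a^{++}$ the open positive Weyl chamber. Let $M$ be the centralizer of $A$ in $K$ and $N^-$ the unipotent group opposite to $N$. Put $P=MAN$ and $P^-=MAN^-$. Let $\eta_+$ and $\eta_-$ be the points of $\mathcal F=G/P$ with stabilizers $P$ and $P^-$.

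Write $\lambda$ for the Jordan projection. An element $g$ is *loxodromic* if $\lambda(g)\in\mathfrak a^{++}$. In that case
$$g=c\,a\,c^{-1}\quad\text{with } c\in G,\ a\in Me^{\lambda(g)},\tag{1}$$
and the attracting and repelling points of $g$ are $g^\pm=c\,\eta_\pm$.

Let $\Gamma\subset G$ be a Zariski dense semigroup, not necessarily discrete. Its set $\Gamma^{\rm lox}$ of loxodromic elements is nonempty [BL, Pr]. The limit sets, the limit cone and the non-wandering set are
$$L_\pm=\overline{\{g^\pm: g\in\Gamma^{\rm lox}\}},\qquad 
\mathcal C=\overline{\mathbb R_{\ge0}\,\lambda(\Gamma)},$$
$$\widetilde\Omega=\{xM\in G/M:\ x\eta_+\in L_+,\ x\eta_-\in L_-\}.$$
Thus $L_+$ and $L_-$ are Benoist's limit sets of $\Gamma$ and $\Gamma^{-1}$. In [DG] they are introduced through limits of orbits and identified with the sets above by quoting [B1, Lemme 3.6]. The set $\widetilde\Omega$ is nonempty, and $A$ acts on it on the right. The Weyl chamber flow in direction $\theta$ is $\phi^\theta_t(xM)=xe^{t\theta}M$.

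**Theorem** (Dang–Glorieux [DG]). *For $\theta\in\mathfrak a^{++}$ the following are equivalent.*

1. *$\theta$ lies in the interior of $\mathcal C$.*
2. *For all nonempty open $U,V\subset\widetilde\Omega$ and all sufficiently large $t$, there is $\gamma\in\Gamma$ with $\gamma U\cap\phi_t^\theta(V)\ne\emptyset$.*
3. *For all nonempty open $U,V\subset\widetilde\Omega$, such a $\gamma$ exists for an unbounded set of times $t>0$.*

When $\Gamma$ is a discrete subgroup, statements 2 and 3 are topological mixing and topological transitivity of $\phi^\theta_t$ on $\Gamma\backslash\widetilde\Omega$. So this covers Theorems 1.1 and 1.2 of [DG].

### Previous proofs

In rank one, Dal'Bo [Dal] showed that mixing is equivalent to non-arithmeticity of the length spectrum. In higher rank, Conze and Guivarc'h [CG] proved transitivity of the full $A$-action. The proof of the theorem in [DG] uses:

- Hopf coordinates, the Iwasawa cocycle, and the Conze–Guivarc'h theorem (reproved there);
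- the quantitative theory of $(r,\varepsilon)$-loxodromic elements, with Benoist's estimate for their products;
- Benoist's Zariski dense Schottky subsemigroups, with generators in prescribed cones;
- Benoist's theorems on the limit cone [B1] and on non-arithmeticity [B2];
- a density lemma that bounds the number of generators needed, or alternatively a theorem of Prasad and Rapinchuk.

For discrete subgroups, Dang [Dan] extended this method to $\Gamma\backslash G$ when the identity component of $M$ is abelian. Chow and Sarkar [ChS] treated general $M$, deducing topological mixing from their local mixing theorem for Anosov subgroups. We do not consider these extensions to $\Gamma\backslash G$.

Other proofs of non-arithmeticity were given by Quint [Q], Benoist–Quint [BQ, Chapter 7] and Oh–Sarkar [OS]. Grama, Quint and Xiao [GQX] proved a stronger form.

### What is new

The contribution is the proof, which assumes none of the five items above. We fix finitely many elements of $\Gamma$ once and for all and consider the words
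$$g_1^{n_1}h_1\,g_2^{n_2}h_2\cdots h_{k-1}\,g_k^{n_k}.$$
Because $\theta$ is an interior direction, we can follow the ray $t\theta$ with *all* the exponents tending to infinity. Continuity of matrix multiplication then replaces the uniform estimates, and the size of $k$ no longer matters. The first and last letters are chosen to match $V$ and $U$, so no separate transitivity step is needed. Our only inputs are the textbook facts in Section 2 and the existence of one loxodromic element in $\Gamma$.

Some of the ideas are borrowed. Rank-one limits of proximal matrices are classical and are used for products of two powers in [BQ, Lemma 7.5]. Adjusting times by following periodic orbits is a standard route to mixing for geodesic flows; see [CoS, Bl]. Section 4 compresses the approach of [Q, BQ], which is to examine a second-order term. Like [OS], it ends with a Lie bracket computation.

## 2. Standard facts

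See [Kn, Chapters VI–VII] for the structure theory, and [T] and [BQ, Chapter 6] for the representations. The Killing form gives inner products on $\mathfrak a$ and $\mathfrak a^*$. Let $\Theta$ be the Cartan involution and put $g^*=\Theta(g)^{-1}$. This anti-automorphism exchanges $N$ and $N^-$ and preserves $MA$.

**(F1) Bruhat decomposition.** The map $u\mapsto u\eta_+$ is a homeomorphism from $N^-$ onto an open subset of $\mathcal F$. The map $xM\mapsto(x\eta_+,x\eta_-)$ from $G/M$ to $\mathcal F\times\mathcal F$ is open.

**(F2) Fundamental representations.** There are irreducible algebraic representations $\rho_1,\dots,\rho_r$ of $G$ on Euclidean spaces $E_1,\dots,E_r$ with the following properties.

- The highest restricted weight $\chi_i$ of $\rho_i$ satisfies $(\chi_i,\alpha_i)>0$ and $(\chi_i,\alpha_j)=0$ for $j\ne i$. In particular, the $\chi_i$ form a basis of $\mathfrak a^*$.
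- The weight space of $\chi_i$ is spanned by a unit vector $\xi_i$, which is fixed by $N$.
- The transpose of $\rho_i(g)$ is $\rho_i(g^*)$, and its spectral radius is $e^{\chi_i(\lambda(g))}$.
- The map $x\eta_+\mapsto(\mathbb R\rho_i(x)\xi_i)_i$ embeds $\mathcal F$ in $\prod_i\mathbb P(E_i)$.

For $\mathrm{SL}_d(\mathbb R)$ these are the exterior powers.

Every weight of $\rho_i$ has the form $\chi_i-\sum_j l_j\alpha_j$ with integers $l_j\geq 0$, and is no longer than $\chi_i$. If $l_i=0$, Pythagoras' theorem forces every $l_j$ to vanish. Hence
$$\chi(v)\le\chi_i(v)-\alpha_i(v)\qquad\text{for all weights }\chi\neq\chi_i\text{ of }\rho_i\text{ and all } v\in\mathfrak a^{++}.\tag{2}$$

The group $M$ acts on $\xi_i$ by signs. To remove them, replace $\rho_i$ by the irreducible summand of $\rho_i\otimes\rho_i$ containing $\xi_i\otimes\xi_i$. This preserves (F2). Now $M$ fixes $\xi_i$, and the polynomial function
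$$f_i(g)=\langle\rho_i(g)\xi_i,\xi_i\rangle$$
is nonnegative. Let $\mathcal B\subset G$ be the Zariski open set where no $f_i$ vanishes. Define $b:\mathcal B\to\mathfrak a$ by
$$\chi_i(b(g))=\log f_i(g)\qquad(1\le i\le r).$$
Then $N^-Me^vN\subset\mathcal B$, and $b=v$ on this set. By Zariski density, $\Gamma$ meets $c\,\mathcal B\,c'$ for all $c,c'\in G$.

Let $\pi_i$ be the orthogonal projection onto $\mathbb R\xi_i$. For $h\in G$, $p\in P$ and $q\in P^-$ we have
$$\pi_i\rho_i(h)\pi_i=f_i(h)\pi_i,\qquad \rho_i(p)\pi_i=f_i(p)\pi_i,\qquad \pi_i\rho_i(q)=f_i(q)\pi_i.\tag{3}$$

## 3. Rank-one limits

For $z_n\in G$ and $v_n\in\mathfrak a$, write
$$z_n\sim v_n\qquad\text{if}\qquad e^{-\chi_i(v_n)}\rho_i(z_n)\longrightarrow\pi_i\quad\text{for every } i.$$
The index may be an integer, a real number, or a tuple all of whose entries tend to $+\infty$.

**Lemma 1.**

(a) *If $\alpha_i(v_n)\to+\infty$ for all $i$, $m_n\in M$, and $s_n,s_n'\to1$ in $G$, then $s_nm_ne^{v_n}s_n'\sim v_n$.*

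*Now suppose that $z_n\sim v_n$ and $z'_n\sim v'_n$. Let $h\in\mathcal B$, $p\in P$ and $q\in P^-$.*

(b) *We have $z_nhz_n'\sim v_n+b(h)+v_n'$ and $pz_nq\sim b(p)+v_n+b(q)$.*

(c) *We have $\lambda(z_nh)=v_n+b(h)+o(1)$. In particular, $\lambda(z_n)=v_n+o(1)$.*

(d) *For large $n$ we can write $z_n=u_n^-m_ne^{w_n}u_n$, where $m_n\in M$, $w_n-v_n\to0$, $u_n^-\to1$ in $N^-$, and $u_n\to1$ in $N$.*

*Proof.* (a) By (2), $e^{v_n}\sim v_n$. The operators $\rho_i(m_n)$ are orthogonal and fix $\xi_i$, so they do not change the limit. Neither do $s_n$ and $s_n'$.

(b) Multiply the limits and use (3).

(c) The operators $e^{-\chi_i(v_n)}\rho_i(z_nh)$ converge to $\pi_i\rho_i(h)$. This limit has rank one and trace $f_i(h)>0$, so its spectral radius is $f_i(h)$. The spectral radius is continuous, and we take logarithms.

(d) The lines $\mathbb R\rho_i(z_n)\xi_i$ converge to $\mathbb R\xi_i$, so $z_n\eta_+\to\eta_+$. By (F1), for large $n$ we have $z_n=u_n^-m_ne^{w_n}u_n\in N^-MAN$ with $u_n^-\to1$. Transposing gives $z_n^*\sim v_n$. The $N^-$-component of $z_n^*$ is $u_n^*$, so $u_n\to1$ as well. Finally,
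$$e^{\chi_i(w_n-v_n)}=e^{-\chi_i(v_n)}f_i(z_n)\to1.\qquad\blacksquare$$

**Lemma 2.** *Let $g_1,\dots,g_k\in\Gamma^{\rm lox}$, and let $x,y\in G$ satisfy $y\eta_+=g_1^+$ and $x\eta_-=g_k^-$. There are $h_1,\dots,h_{k-1}\in\Gamma$ and $w\in\mathfrak a$ such that the elements*
$$\gamma(\mathbf n)=g_1^{n_1}h_1g_2^{n_2}\cdots h_{k-1}g_k^{n_k}\in\Gamma$$
*satisfy*
$$y^{-1}\gamma(\mathbf n)\,x\ \sim\ w+\sum_j n_j\lambda(g_j)\qquad\text{as }\min_j n_j\to\infty.$$

*Proof.* Write $g_j=c_ja_jc_j^{-1}$ as in (1), and choose $h_j\in\Gamma\cap c_j\mathcal Bc_{j+1}^{-1}$. Then
$$y^{-1}\gamma(\mathbf n)x=(y^{-1}c_1)\,a_1^{n_1}\,(c_1^{-1}h_1c_2)\,a_2^{n_2}\cdots a_k^{n_k}\,(c_k^{-1}x).$$
The first bracket lies in $P$, the last in $P^-$, and the others in $\mathcal B$. Apply Lemma 1(a) and (b), taking $w$ to be the sum of the values of $b$ on the brackets. ∎

For groups, the next lemma is immediate by conjugation. We include a proof to cover semigroups.

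**Lemma 3.** *We have $\Gamma L_+\subset L_+$ and $\Gamma^{-1}L_-\subset L_-$.*

*Proof.* Let $\gamma\in\Gamma$, and let $g=cac^{-1}\in\Gamma^{\rm lox}$ be as in (1). Choose $h\in\Gamma$ with $h':=c^{-1}h\gamma c\in\mathcal B$. By Lemma 1(a) and (c), $a^nh'$ is loxodromic for large $n$.

After rescaling, $\rho_i(a^nh')$ converges to $\pi_i\rho_i(h')$, whose dominant eigenvalue is simple with eigenline $\mathbb R\xi_i$. So the dominant eigenlines converge to $\mathbb R\xi_i$, which means that $(a^nh')^+\to\eta_+$. The attracting points of
$$\gamma g^nh=(\gamma c)(a^nh')(\gamma c)^{-1}\in\Gamma$$
therefore converge to $\gamma g^+$. This proves the first inclusion. Apply it to $\Gamma^{-1}$ to get the second. ∎

## 4. Non-arithmeticity

**Proposition 4** (Benoist [B2]). *The set $\lambda(\Gamma^{\rm lox})$ generates a dense subgroup of $\mathfrak a$.*

*Proof.* Otherwise some nonzero linear form $\varphi=\sum_i\kappa_i\chi_i$ takes integer values on $\lambda(\Gamma^{\rm lox})$. After conjugating $\Gamma$, we may assume that it contains an element $a=me^v$ with $m\in M$ and $v\in\mathfrak a^{++}$. Then $\varphi(v)\in\mathbb Z$.

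For $h\in\Gamma\cap\mathcal B$, Lemma 1 gives $\lambda(a^nh)=nv+b(h)+o(1)$. So $a^nh$ is loxodromic for large $n$, and
$$\varphi(b(h))\in\mathbb Z\qquad\text{for all }h\in\Gamma\cap\mathcal B.\tag{4}$$

Let $I=\{i:\kappa_i\ne0\}$, and choose $j\in I$ for which $\delta:=\alpha_j(v)>0$ is smallest. For $i\in I$, let $Q_i$ be the orthogonal projection onto the (possibly zero) eigenspace of $\rho_i(e^v)$ with eigenvalue $e^{\chi_i(v)-\delta}$. Since $M$ is compact, we may let $n\to\infty$ along a sequence for which $m^n\to1$. By (2) and the identity $\rho_i(m)\pi_i=\pi_i$,
$$e^{-n\chi_i(v)}\rho_i(a^n)=\pi_i+e^{-n\delta}\big(Q_i+o(1)\big)\qquad(i\in I).\tag{5}$$

Fix $g,h\in\Gamma\cap\mathcal B$. For every $i$ we have $e^{-n\chi_i(v)}f_i(ga^nh)\to f_i(g)f_i(h)$, so $ga^nh\in\Gamma\cap\mathcal B$ for large $n$. Insert (5) into $f_i(ga^nh)$ and take logarithms. This gives
$$\varphi\big(b(ga^nh)-b(g)-nv-b(h)\big)=e^{-n\delta}\big(F(g,h)+o(1)\big),\tag{6}$$
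where
$$F(g,h)=\sum_{i\in I}\kappa_i\,\frac{\langle\rho_i(g)Q_i\rho_i(h)\xi_i,\xi_i\rangle}{f_i(g)f_i(h)}.$$
By (4), the left side of (6) is an integer. It tends to zero, so it is eventually zero, and hence $F(g,h)=0$. Since $F$ is rational and $\Gamma$ is Zariski dense, $F$ vanishes on all of $\mathcal B\times\mathcal B$.

Now take a nonzero $Y$ in the root space $\mathfrak g_{-\alpha_j}$, and put $h=\exp Y\in N^-$. The vector $Y^l\xi_i$ has weight $\chi_i-l\alpha_j$, so $Q_i\rho_i(h)\xi_i=Y\xi_i$. Also $f_i(h)=f_i(h^*)=1$, and $Y^*:=-\Theta Y\in\mathfrak g_{\alpha_j}$ kills $\xi_i$. Therefore
$$0=F(h^*,h)=\sum_{i\in I}\kappa_i\|Y\xi_i\|^2=\sum_{i\in I}\kappa_i\big\langle[Y^*,Y]\xi_i,\xi_i\big\rangle.$$
The bracket $[Y^*,Y]$ is a nonzero multiple of the vector of $\mathfrak a$ dual to $\alpha_j$ [Kn, Proposition 6.52]. So the last sum is a nonzero multiple of
$$\sum_{i\in I}\kappa_i(\chi_i,\alpha_j)=\kappa_j(\chi_j,\alpha_j)\ne0.$$
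This is a contradiction. ∎

## 5. Proof of the theorem

Statement 2 clearly implies statement 3.

### Statement 1 implies statement 2

Let $\theta$ be interior to $\mathcal C$, and let $U,V\subset\widetilde\Omega$ be nonempty and open. By (F1) and the definition of $L_\pm$, there are $xM\in U$, $yM\in V$ and $g',g''\in\Gamma^{\rm lox}$ with
$$y\eta_+=(g')^+,\qquad x\eta_-=(g'')^-.$$
Choose $\varepsilon>0$ and a neighbourhood $V'$ of $yM$ in $\widetilde\Omega$ such that $V'e^v\subset V$ whenever $\|v\|<2\varepsilon$.

**Step 1: the letters.** We find $g_1,\dots,g_k\in\Gamma^{\rm lox}$, with $g_1=g'$ and $g_k=g''$, whose Jordan projections $\lambda_j=\lambda(g_j)$ satisfy:

- (A) $\theta=\sum_j\tau_j\lambda_j$ with every $\tau_j>0$;
- (B) the open $\varepsilon$-balls centred on $\sum_j\mathbb Z\lambda_j$ cover $\mathfrak a$.

The open cone $\mathfrak a^{++}\cap\operatorname{int}\mathcal C$ contains a basis of $\mathfrak a$ in which $\theta$ has positive coordinates. By the definition of $\mathcal C$, we can perturb and rescale this basis so that it lies in $\lambda(\Gamma)\cap\mathfrak a^{++}=\lambda(\Gamma^{\rm lox})$. Start the list with the corresponding elements of $\Gamma^{\rm lox}$.

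The quotient of $\mathfrak a$ by the lattice spanned by this basis is compact. So, by Proposition 4, adding finitely many elements of $\Gamma^{\rm lox}$ to the list achieves (B). Put $g'$ at the start and $g''$ at the end. For (A), give each added vector a small positive coefficient. After these terms are subtracted from $\theta$, the remainder still has positive coordinates in the basis.

Apply Lemma 2 to this list and to $x,y$. We obtain words $\gamma(\mathbf n)$ and a vector $w$.

**Step 2: the exponents.** By (A), the vector $t\theta-w-\sum_j\lfloor t\tau_j\rfloor\lambda_j$ stays in a compact set as $t$ varies. Finitely many of the balls in (B) cover that set. Hence there are integers $n_j(t)=t\tau_j+O(1)$ with
$$\Big\|w+\sum_jn_j(t)\lambda_j-t\theta\Big\|<\varepsilon .$$
Every $n_j(t)$ tends to $+\infty$. For large $t$, put $\gamma_t=\gamma(\mathbf n(t))\in\Gamma$.

**Step 3: the orbit.** By Lemma 2 and Lemma 1(d), for all large $t$,
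$$y^{-1}\gamma_tx=u_t^-m_te^{w_t}u_t,\qquad\|w_t-t\theta\|<2\varepsilon,$$
where $m_t\in M$, $u_t^-\to1$ in $N^-$, and $u_t\to1$ in $N$. Put $x_t=xu_t^{-1}$ and $y_t=yu_t^-$. Then
$$\gamma_tx_tM=y_te^{w_t}M.\tag{7}$$

Both $x_tM$ and $y_tM$ lie in $\widetilde\Omega$. Indeed, $x_t\eta_+=x\eta_+\in L_+$ and $y_t\eta_-=y\eta_-\in L_-$. For the other two endpoints, (7) and Lemma 3 give
$$y_t\eta_+=\gamma_tx\eta_+\in L_+,\qquad x_t\eta_-=\gamma_t^{-1}y\eta_-\in L_-.$$
Since $x_t\to x$ and $y_t\to y$, we have $x_tM\in U$ and $y_tM\in V'$ for all large $t$. Then $y_te^{w_t-t\theta}M\in V$, so the point (7) lies in $\gamma_tU\cap\phi_t^\theta(V)$. ∎

### Statement 3 implies statement 1

Let $\mathcal C'$ be the closed convex cone spanned by $\lambda(\Gamma^{\rm lox})$. We first check that $\mathcal C'\subset\mathcal C$.

Consider a sum $\sum_{j=1}^k\tau_j\lambda(g_j)$ with $\tau_j>0$ and $g_j\in\Gamma^{\rm lox}$. By splitting the first term in two, we may assume that $g_k=g_1$. Then Lemma 2 applies with $x=y$. Taking $n_j=\lfloor t\tau_j\rfloor$ and using Lemma 1(c), we get
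$$\frac1t\lambda(\gamma(\mathbf n))\longrightarrow\sum_j\tau_j\lambda(g_j).$$
So the sum lies in $\mathcal C$, and $\mathcal C'\subset\mathcal C$.

Now assume statement 3, and suppose that $\theta$ is not interior to $\mathcal C$. Then it is not interior to $\mathcal C'$. So there is a nonzero linear form $\varphi$ with $\varphi\ge0$ on $\mathcal C'$ and $\varphi(\theta)\le0$. Choose $v\in\mathfrak a$ with $\varphi(v)<0$.

Fix $xM\in\widetilde\Omega$, and let $U_n$ be open neighbourhoods in $\widetilde\Omega$ shrinking to $xM$. Apply statement 3 to $U_n$ and $U_ne^v$. We obtain $t_n\to+\infty$, $\gamma_n\in\Gamma$, $m_n\in M$ and $s_n,s_n'\to1$ with
$$x^{-1}\gamma_nx=s_n\,m_ne^{v+t_n\theta}\,s_n'.$$
By Lemma 1(a) and (c), $\lambda(\gamma_n)=v+t_n\theta+o(1)$. Thus $\gamma_n$ is loxodromic for large $n$, and
$$0\le\varphi(\lambda(\gamma_n))\le\varphi(v)+o(1).$$
This contradicts $\varphi(v)<0$, and the theorem is proved. ∎
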